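\documentclass[reqno]{amsart}

\usepackage{amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sub}{\mathrel{\prec\!\!\prec}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}

\title[Uniform classification of symmetric ideals]{On the uniform and coarse classification of symmetric operator ideals}
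\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $C_E$ be the ideal of compact operators associated with a separable
symmetric sequence space $E$, and let $S_E$ be its block diagonal part.
Guo and Huang answered a question of Pe\l czy\'nski by showing that
$C_E\simeq C_F$ forces $E=F$. We prove that this uniqueness fails for
uniform homeomorphisms. Whenever $S_E\simeq S_F$, the ideals $C_E$ and
$C_F$ are uniformly homeomorphic, with moduli of continuity arbitrarily
close to Lipschitz. In the other direction, a coarse equivalence between
$C_E$ and $C_F$ forces an explicit tensor relation between $E$ and $F$.
This gives the complete uniform and coarse classification of separable
Orlicz ideals and of Lorentz ideals. In particular, two such Orlicz
ideals are uniformly homeomorphic exactly when their sequence spaces are
linearly isomorphic. We also classify the Marcinkiewicz ideals up to
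linear isomorphism, and deduce that Pe\l czy\'nski's question has a
negative answer for nonseparable ideals.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Nonlinear uniqueness of symmetric structure}
For a symmetric Banach sequence space $E$, let $C_E$ consist of the
compact operators $x$ on $\ell_2$ whose singular value sequence $s(x)$
lies in $E$, normed by $\norm{x}_E=\norm{s(x)}_E$. Let
\[
 S_E=\Bigl(\bigoplus_{n\geq1}M_n\Bigr)_{C_E}
\]
be the subspace of block diagonal operators with one block of each size.
We write $\simeq$ for linear isomorphism, and $E=F$ when two spaces
consist of the same sequences.

In 1979 Pe\l czy\'nski asked whether $C_E\simeq C_F$ implies $E=F$ for
separable $E$ and $F$. Arazy \cite{Arazy} obtained partial results, and
Guo and Huang \cite{GH} recently gave a positive answer. Thus operator
ideals are more rigid than sequence spaces, where $E\simeq F$ does not
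imply $E=F$ \cite[Sections 3.b and 4.b]{LT}. We ask whether this
rigidity is a property of the underlying metric space:
\begin{quote}\itshape
When are $C_E$ and $C_F$ uniformly homeomorphic, or coarsely equivalent?
Does either relation imply $E=F$?
\end{quote}

For reflexive ideals and Lipschitz equivalences, uniqueness follows from
\cite{GH} and the differentiation method of Heinrich and Mankiewicz
\cite{HM}; see Subsection~\ref{sec:examples}. At the other extreme,
Ch\'avez-Dom\'inguez \cite{CD} showed that the unit sphere of every
ideal of finite cotype is uniformly homeomorphic to the sphere of
$\ell_2$. For whole Banach spaces both kinds of behaviour occur. The
spaces $\ell_p$, $1<p<\infty$, are determined by their uniform structure
\cite{JLS}, while Ribe \cite{Ribe} constructed separable spaces which
are uniformly homeomorphic and not isomorphic; see also
\cite{AL,Kalton}.

Banach spaces $X,Y$ are \emph{coarsely equivalent} if there are maps
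$f:X\to Y$, $g:Y\to X$ and a constant $L$ such that
$\norm{f(u)-f(v)}\leq L\norm{u-v}+L$, the same holds for $g$, and $gf$
and $fg$ are within distance $L$ of the identity maps. Uniformly
homeomorphic Banach spaces are coarsely equivalent.

We call $X,Y$ \emph{nearly Lipschitz equivalent} if, for every unbounded
nonincreasing function $\omega:(0,\infty)\to[1,\infty)$, there are a
bijection $f:X\to Y$ and a constant $C$ such that
\begin{equation}\label{eq:modulus}
 \norm{u-v}\leq t\quad\Longrightarrow\quad
 \norm{f(u)-f(v)}\leq Ct\,\omega(t),
\end{equation}
and the same holds for $f^{-1}$. This relation is transitive, as one
sees by using $\sqrt\omega$, and it implies uniform homeomorphism.

Our first result says that the finite diagonal blocks of an ideal
determine its uniform structure.

\begin{maintheorem}\label{thm:A}
Let $E$ and $F$ be separable symmetric Banach sequence spaces.
If $S_E\simeq S_F$, then $C_E$ and $C_F$ are nearly Lipschitz equivalent.
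\end{maintheorem}

To describe what a coarse equivalence does preserve, let $E'$ be the
K\"othe dual of $E$, and let $a\otimes b$ be the sequence
$(a_ib_j)_{i,j}$. We write $F\lhd E$ if there is $K$ such that, for
every $d$, some nonnegative $b,\beta\in c_{00}$ satisfy
\begin{equation}\label{eq:tensor}
 \langle b,\beta\rangle=1,\qquad
 \norm{a\otimes b}_E\leq K\norm{a}_F,\qquad
 \norm{a\otimes\beta}_{E'}\leq K\norm{a}_{F'}\qquad(a\in\C^d).
\end{equation}
We write $E\sim F$ if $F\lhd E$ and $E\lhd F$.

\begin{maintheorem}\label{thm:B}
Let $E$ and $F$ be separable symmetric Banach sequence spaces.
If $C_E$ and $C_F$ are coarsely equivalent, then $E\sim F$.
\end{maintheorem}

\begin{corollary}\label{cor:rigid}
Coarsely equivalent separable symmetric ideals have the same Boyd
indices. A separable symmetric ideal which is coarsely equivalent to a
Schatten class $C_p$, $1\leq p<\infty$, or to $\mathcal K(\ell_2)$,
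coincides with it.
\end{corollary}

Neither theorem assumes reflexivity, finite cotype or non-trivial Boyd
indices.

\subsection{Orlicz, Lorentz and Marcinkiewicz ideals}
For the classical families the necessary condition is also sufficient.
By an Orlicz space we mean the closure $h_\Phi$ of $c_{00}$ in an Orlicz
sequence space $\ell_\Phi$. A Lorentz space $d(w,p)$, $1\leq p<\infty$,
has the norm $(\sum_j(a_j^*)^pw_j)^{1/p}$, where $w_1=1$,
$w_j\downarrow0$ and $\sum_jw_j=\infty$. The dual of $C_{d(w,1)}$ is the
nonseparable Marcinkiewicz ideal
\[
 \mathcal M_w=\Bigl\{x\in\mathcal K(\ell_2):
 \sup_n\frac{s_1(x)+\dots+s_n(x)}{w_1+\dots+w_n}<\infty\Bigr\}.
\]

\begin{maintheorem}\label{thm:C}
Let $E$ and $F$ be two Orlicz spaces or two Lorentz spaces.
The following are equivalent:
\begin{enumerate}
\item[(i)] $C_E$ and $C_F$ are coarsely equivalent;
\item[(ii)] $C_E$ and $C_F$ are uniformly homeomorphic;
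\item[(iii)] $C_E$ and $C_F$ are nearly Lipschitz equivalent;
\item[(iv)] $E\sim F$.
\end{enumerate}
For Orlicz spaces, these conditions are equivalent to $E\simeq F$, and
also to $S_E\simeq S_F$. For $E=d(w,1)$ and $F=d(v,1)$, they are
equivalent to $\mathcal M_w\simeq\mathcal M_v$.
\end{maintheorem}

\begin{corollary}\label{cor:examples}
There is a continuum of reflexive Orlicz ideals, any two of which are
nearly Lipschitz equivalent and no two of which are Lipschitz equivalent.
The same holds for Lorentz ideals. There is also a continuum of distinct
Marcinkiewicz ideals which are all linearly isomorphic.
\end{corollary}

Thus, for reflexive ideals, the Lipschitz condition is the exact
threshold for uniqueness of symmetric structure. Moreover, separability
cannot be removed from the theorem of Guo and Huang.

Theorem~\ref{thm:B} rests on a finite-dimensional statement in the spirit
of the Kadec--Pe\l czy\'nski dichotomy \cite{KadP}. We evaluate a pair of
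linear maps on independent random rank-one matrices and show that, unless
$F=\ell_2$, the values can be made disjoint. Its last step uses a moment
estimate for singular values from \cite{GH}.

For Theorem~\ref{thm:A} we construct a homeomorphism from
$C_F\oplus C_E$ onto $C_E$. It stores each range of singular values of
an operator in a different tensor block of $C_E$. The spectral cutoffs
that we use are almost additive, by the mechanism behind the Kalton--Peck
map \cite{KP}; see \cite{CS} for Schatten classes. The idea of varying a
map slowly with the radius is Ribe's \cite{Ribe}, and was developed in
\cite{AL,Kalton}. The examples use the coding of Orlicz functions by
sequences of zeros and ones due to Lindenstrauss and Tzafriri
\cite[Section 4.c]{LT}.

Section~\ref{sec:prelim} fixes notation and constructs the cutoffs.
Theorem~\ref{thm:B} is proved in Section~\ref{sec:necessary}, and
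Theorem~\ref{thm:A} in Section~\ref{sec:construction}.
Section~\ref{sec:classical} contains the classification and the examples.

\section{Preliminaries}\label{sec:prelim}

Scalars are complex. The unit vectors form a normalized $1$-symmetric
basis of $E$ and of $F$. We write $\one_m=e_1+\dots+e_m$ and
$\varphi_E(m)=\norm{\one_m}_E$, so that $\varphi_E(m)\varphi_{E'}(m)=m$.
The function $\varphi_E$ is unbounded unless $E=c_0$. Matrices are paired
by $\langle x,y\rangle=\Tr(y^*x)$, and $\tr$ denotes the trace of a
linear map on a matrix space. The operator, Hilbert--Schmidt and trace
norms are $\norm{\cdot}_\infty$, $\norm{\cdot}_2$ and $\norm{\cdot}_1$.

We write $a\sub b$ if $\sum_{j\leq n}a_j^*\leq\sum_{j\leq n}b_j^*$ for
all $n$, where $a^*$ is the decreasing rearrangement of $\abs a$. This
relation is preserved by direct sums, and the norms of $E$ and $E'$ are
monotone for it. We use the following standard facts \cite{Bhatia}.
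One has $s(x+y)\sub s(x)+s(y)$ and
\[
 \norm{xy}_1\leq\langle s(x),s(y)\rangle\leq\norm{x}_E\norm{y}_{E'}.
\]
If $y$ is the block diagonal part of $x$, then $s(y)\sub s(x)$. The
functional $\nu(z)=\sum_js_j(z)^{1/2}$ is subadditive on matrices, and
the inequalities of Weyl and Horn give
\begin{equation}\label{eq:nu}
 \abs{\Tr z}\leq\nu(z^2),\qquad
 \nu(xzy)\leq\bigl(\norm{z}_1\langle s(x),s(y)\rangle\bigr)^{1/2}.
\end{equation}

Each of $E$, $C_E$ and $S_E$ is isomorphic to its square. For $C_E$,
identify it with the ideal of operators from $\ell_2\oplus\ell_2$ to
$\ell_2$. For $S_E$, let $Z$ be the block diagonal space in which every
size occurs infinitely often. Then $Z\simeq Z\oplus Z\simeq Z\oplus S_E$
and $Z$ is complemented in $S_E$, so $S_E\simeq S_E\oplus Z\simeq Z$.
We shall use Pe\l czy\'nski's decomposition principle: two spaces which
are isomorphic to their squares and embed complementably into each other
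are isomorphic.

A continuous function $f:[0,\infty)\to\mathbb R$ with $f(0)=0$ is
extended to an odd function. It acts on a compact operator with polar
decomposition $x=u\abs x$ by $f(x)=uf(\abs x)$. This calculus respects
sums and compositions of functions.

\begin{lemma}\label{lem:cutoff}
There is an absolute constant $C_0$ with the following property. For
every $t>0$ and $L\in\N$ there is a smooth function $H$ such that
$0\leq H(s)\leq s$ for $s\geq0$, $H=0$ on $[0,2^{-L}t]$, $H(s)=s$ for
$s\geq t$, and
\begin{gather}
 \norm{H(x)-H(y)}_G\leq C_0\norm{x-y}_G,\label{eq:H-lip}\\
 \norm{H(x+y)-H(x)-H(y)}_G\leq\frac{24}{L}(\norm{x}_G+\norm{y}_G)
 \label{eq:H-add}
\end{gather}
for every separable symmetric sequence space $G$ and all $x,y\in C_G$.
\end{lemma}

\begin{proof}
Fix a smooth $h$ with $0\leq h(s)\leq s$, $h=0$ on $[0,1/2]$ and $h(s)=s$
for $s\geq1$. Put $h_\lambda(s)=\lambda h(s/\lambda)$, and let $H$ be the
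average of $h_\lambda$ over $\lambda=2^{-l}t$, $0\leq l<L$.

The odd function $s-h(s)$ is smooth and compactly supported. By Fourier
inversion and the bound
$\norm{e^{i\xi A}-e^{i\xi B}}_G\leq\abs\xi\norm{A-B}_G$, it is Lipschitz
on the selfadjoint part of $C_G$ with an absolute constant. Applying this
to $\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$ and
rescaling gives \eqref{eq:H-lip}.

Put $z=x\oplus y\oplus(x+y)$ and
$D_\lambda=h_\lambda(x+y)-h_\lambda(x)-h_\lambda(y)$. Since
$\abs{s-h_\lambda(s)}\leq\lambda$, we have
$\norm{D_\lambda}_\infty\leq3\lambda$. The rank of $D_\lambda$ is at most
the number of singular values of $z$ exceeding $\lambda/2$. Hence
\[
 \sum_\lambda s_j(D_\lambda)\leq\sum_{\lambda<2s_j(z)}3\lambda
 \leq12s_j(z)\qquad(j\geq1).
\]
Therefore
$\norm{\sum_\lambda D_\lambda}_G\leq12\norm{z}_G
\leq24(\norm{x}_G+\norm{y}_G)$.
\end{proof}

We also need a version of \eqref{eq:tensor} which holds in all
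dimensions simultaneously. For a finitely nonzero family $(a_k)$ of
finitely supported sequences, or of finite-rank operators, put
\begin{equation}\label{eq:sum-norm}
 \tn{(a_k)}=\Bigl\lVert\bigoplus_ka_k\Bigr\rVert_F,\qquad
 \tn{(a_k)}'=\Bigl\lVert\bigoplus_ka_k\Bigr\rVert_{F'}.
\end{equation}
If $F=d(v,p)$, we allow a second choice, with $1/p+1/p'=1$:
\begin{equation}\label{eq:p-norm}
 \tn{(a_k)}=\bigl\lVert(\norm{a_k}_F)_k\bigr\rVert_{\ell_p},\qquad
 \tn{(a_k)}'=\bigl\lVert(\norm{a_k}_{F'})_k\bigr\rVert_{\ell_{p'}}.
\end{equation}
In both cases the two norms are dual to each other. They increase with
the singular values of the $a_k$, they do not depend on the labelling of
the family, and
\[
 \Bigl\lVert\bigoplus_ka_k\Bigr\rVert_F\leq\tn{(a_k)}
 \leq\sum_k\norm{a_k}_F.
\]
An \emph{$F$-system in $E$} is a sequence of nonnegative
$b_k,\beta_k\in c_{00}$ with $\langle b_k,\beta_k\rangle=1$ such that,
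for one of these choices and some $K\geq1$,
\begin{equation}\label{eq:system}
 \Bigl\lVert\bigoplus_ka_k\otimes b_k\Bigr\rVert_E\leq K\tn{(a_k)},\qquad
 \Bigl\lVert\bigoplus_ka_k\otimes\beta_k\Bigr\rVert_{E'}\leq K\tn{(a_k)}'
 \qquad(a_k\in\C^k).
\end{equation}
Given increasing integers $d_k$, we may pass to a subsequence so that
\eqref{eq:system} holds for $a_k\in\C^{d_k}$, with the same $K$.

Let $b_k,\beta_k\in\C^{m_k}$, and let $C_E$ act on
$\bigoplus_k\ell_2\otimes\C^{m_k}$. For $Y\in C_E$, let $Y_{k,j}$ be the
compression of $Y$ to $\ell_2\otimes e_j$ in the $k$th summand. Define
\[
 J_kx=x\otimes\diag(b_k)\quad\text{in the $k$th summand},\qquad
 R_kY=\sum_j\beta_k(j)Y_{k,j}.
\]
Then $R_lJ_k=\delta_{kl}I$ and
$\langle R_kY,x\rangle=\langle Y,x\otimes\diag(\beta_k)\rangle$.
Let $s^{[k]}(y)$ consist of the first $d_k$ singular values of $y$.
By \eqref{eq:system} and duality, for every $n$,
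\begin{gather}
 \Bigl\lVert\sum_{k\leq n}J_kx_k\Bigr\rVert_E\leq K\tn{(x_k)_{k\leq n}}
 \qquad(\rank x_k\leq d_k),\label{eq:write}\\
 \tn{(s^{[k]}(R_kY))_{k\leq n}}\leq K\norm{Y}_E\qquad(Y\in C_E).
 \label{eq:read}
\end{gather}
Taking $d_k=k$ and replacing $\ell_2$ by $\C^k$ in the $k$th summand
gives the following fact.

\begin{lemma}\label{lem:linear}
If $E$ has an $F$-system, then the completion of $\bigoplus_kM_k$ in the
corresponding norm $\tn{\cdot}$ embeds complementably into $S_E$, and
hence into $C_E$.
\end{lemma}

\section{A coarse invariant of symmetric ideals}\label{sec:necessary}

By a \emph{$K$-pair of size $n$} we mean linear maps $T:M_n\to M_N$ and
$U:M_N\to M_n$, with $N$ arbitrary, such that
\[
 \norm{Tx}_E\leq K\norm{x}_F,\qquad \norm{Uy}_F\leq K\norm{y}_E,\qquad
 \abs{\tr(UT)}\geq n^2.
\]
The adjoint then satisfies $\norm{U^*x}_{E'}\leq K\norm{x}_{F'}$.
The first lemma adapts the linearization method of \cite{HM}. Asking only
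for a large trace removes the need for any assumption on $E$.

\begin{lemma}\label{lem:linearize}
If $C_E$ and $C_F$ are coarsely equivalent, or if $C_E^*\simeq C_F^*$,
then for some $K$ there are $K$-pairs of all sizes.
\end{lemma}

\begin{proof}
Let $V=(M_n,\norm{\cdot}_F)$, viewed as a corner of $C_F$. Suppose that
$f:C_F\to C_E$ and $g:C_E\to C_F$ form a coarse equivalence with constant
$L$. Let $\mathcal Y$ be the ultrapower of $C_E$ along a free ultrafilter
$\mathcal U$ on $\N$. The maps $f(j\,\cdot)/j$ and $g(j\,\cdot)/j$, the
latter followed by compression to $V$, induce $L$-Lipschitz maps
$\tilde f:V\to\mathcal Y$ and $\tilde g:\mathcal Y\to V$ with
$\tilde g\tilde f=I$.

Convolve $\tilde f$ with a smooth compactly supported probability density
to obtain a smooth $L$-Lipschitz map $f_1$. The Lipschitz map
$\tilde gf_1-I$ is bounded, so the mean of its divergence over a large
cube tends to zero. Since $V$ has real dimension $2n^2$, there is a point
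$x_0$ at which $\tilde gf_1$ has a derivative $D$ of real trace at least
$n^2$. Put $T=f_1'(x_0)$ and
\[
 g_0(y)=\lim_{j,\mathcal U}
 j\bigl(\tilde g(f_1(x_0)+y/j)-\tilde g(f_1(x_0))\bigr).
\]
Then $g_0$ is $L$-Lipschitz and $g_0T=D$. By Lindenstrauss's theorem
\cite[Theorem 7.2]{BL}, an $L$-Lipschitz map into a finite-dimensional
space which is linear on a subspace agrees there with a linear map of
norm at most $L$. We obtain a real-linear $U:\mathcal Y\to V$ with
$\norm U\leq L$ and $UT=D$.

By local duality \cite[Theorem 7.3]{Heinrich}, the subspace $U^*V^*$ of
$\mathcal Y^*$ can be mapped almost isometrically into
$(C_E^*)_{\mathcal U}$ without changing its action on $TV$. Choose
representatives, and compress to a large corner $M_N$. This gives
real-linear maps $T:M_n\to M_N$ and $U:M_N\to M_n$ of norm at most $2L$
such that $UT$ has real trace at least $n^2/2$.

Write $T=T_1+T_2$ and $U=U_1+U_2$ as sums of complex-linear and
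conjugate-linear parts. Conjugate-linear maps have real trace zero, so
$\abs{\tr(U_iT_i)}\geq n^2/8$ for $i=1$ or $i=2$. If $i=2$, compose both
maps with entrywise conjugation on $M_N$. After multiplying $U_i$ by $8$,
we have a $16L$-pair.

If $C_E^*\simeq C_F^*$, the spaces $V^*$ embed uniformly complementably
into $C_E^*$. By the principle of local reflexivity, the spaces $V$ embed
uniformly complementably into $C_E$. Compression to a large corner and
rescaling finish the proof.
\end{proof}

In the next lemma, a random matrix is a function of a random variable
$\zeta$ taking finitely many values. A subscript $i$ indicates evaluation
at the $i$th of a sequence of independent copies $\zeta_i$.

\begin{lemma}\label{lem:projection}
For all $\alpha,B,\gamma>0$ there is $\delta>0$ such that the following
holds in every dimension. Suppose that a random matrix $\phi$ satisfies
\[
 \norm\phi_1\leq B,\qquad\abs{\E\Tr\phi}\geq\alpha,\qquad
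 \E\nu(\phi_1\phi_2)\leq\delta.
\]
Then there is a random orthogonal projection $p$ with
\[
 \E p\leq\gamma I,\qquad\abs{\E\Tr(p\phi)}\geq\frac{\alpha^2}{256B}.
\]
\end{lemma}

\begin{proof}
Put $\alpha'=\alpha^2/(16B)$ and $\lambda_0=\alpha'/(4B)$. Choose an
integer $m\geq1/(\gamma\lambda_0^2)$, and let $\delta=\alpha/(2m)$. Let
$\psi=\E\phi$, and let $A$ and $A'$ be the averages of
$\phi_1,\dots,\phi_m$ and of $\phi_{m+1},\dots,\phi_{2m}$. We have
\[
 \psi^2=AA'+(\psi-A)A'+\psi(\psi-A').
\]
Subadditivity of $\nu$ and \eqref{eq:nu} give
\[
 \alpha\leq\nu(\psi^2)\leq m\delta+2\bigl(B\,\E\norm{A-\psi}_1\bigr)^{1/2}.
\]
Hence $\E\norm{A-\psi}_1\geq\alpha'$.

Choose a unitary $W$, depending only on $A$, with
$\Tr(W(A-\psi))=\norm{A-\psi}_1$. By symmetry there is a random matrix
$v$ such that $v_i=\E(W\mid\zeta_i)-\E W$ for $i\leq m$. It satisfies
$\norm v_\infty\leq2$ and
\[
 \E\Tr(v\phi)=\E\Tr(W(\phi_1-\psi))=\E\norm{A-\psi}_1\geq\alpha'.
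\]
For a fixed vector $e$, the vectors $v_ie$ are the projections of $We$
onto $m$ mutually orthogonal subspaces of $L_2$. The same holds for the
adjoints. Bessel's inequality gives $\E v^*v\leq I/m$ and
$\E vv^*\leq I/m$. Thus the real or the imaginary part $h$ of $v$
satisfies $\E h^2\leq I/m$ and $\abs{\E\Tr(h\phi)}\geq\alpha'/2$.

Write $h=\int_0^2(\one_{\{h>\lambda\}}-\one_{\{h<-\lambda\}})\,d\lambda$.
The interval $[0,\lambda_0]$ contributes at most $\lambda_0B=\alpha'/4$
to $\E\Tr(h\phi)$. Consequently one of the projections
$p=\one_{\{\pm h>\lambda\}}$ with $\lambda\geq\lambda_0$ satisfies
$\abs{\E\Tr(p\phi)}\geq\alpha'/16$. Finally,
$\E p\leq\lambda_0^{-2}\E h^2\leq\gamma I$.
\end{proof}

Let $\xi_i,\eta_i$ be independent random vectors, uniformly distributed
on $\{\pm n^{-1/2}\}^n$. Put
\[
 \zeta_i=\xi_i\eta_i^{\mathsf t}\in M_n,\qquad
 \hat a=\sum_{i\leq d}a_i\zeta_i\qquad(a\in\C^d).
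\]
Let $G,G'$ be the Gram matrices of $(\xi_i)_{i\leq d}$ and
$(\eta_i)_{i\leq d}$, and put
$\kappa=1+\frac12(\norm{G-I}_2+\norm{G'-I}_2)$. The off-diagonal entries
of $G$ and $G'$ have second moment $1/n$. Therefore
\begin{equation}\label{eq:gram}
 s(\hat a)\leq\kappa a^*,\qquad\E(\kappa-1)\leq d/\sqrt n.
\end{equation}

\begin{proposition}\label{prop:local}
For every $K$ there is $c(K)>0$ with the following property. Let
$F\neq\ell_2$ and $d\in\N$. If $n\geq n_0(F,K,d)$ and $(T,U)$ is a
$K$-pair of size $n$, then there are nonnegative $b,\beta\in c_{00}$ such
that $\langle b,\beta\rangle\geq c(K)$ and
\begin{equation}\label{eq:majorize}
 a\otimes b\sub\E s(T\hat a),\qquad
 a\otimes\beta\sub\E s(U^*\hat a)\qquad(a\in\C^d).
\end{equation}
\end{proposition}

\begin{proof}
Put $t=T\zeta$ and $u=U^*\zeta$. Then $\norm t_E\leq K$,
$\norm u_{E'}\leq K$, and $\E\langle t,u\rangle=n^{-2}\tr(UT)$ has
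modulus at least one.

We first show that independent copies are almost orthogonal. The trace
class has cotype $2$ \cite{TJ}: for independent signs,
$\E\norm{\sum_i\varepsilon_iz_i}_1\geq c_2(\sum_i\norm{z_i}_1^2)^{1/2}$
with an absolute $c_2>0$. Let $x,y\in\C^l$ and $n\geq l^2$. The $\zeta_i$
are symmetric, so two applications of this inequality and of Jensen's
inequality give the first estimate in
\[
 c_2^2\norm x_2\norm y_2\,\E\norm{t_1u_2^*}_1
 \leq\E\Bigl\lVert\Bigl(\sum_{i\leq l}x_it_i\Bigr)
       \Bigl(\sum_{j\leq l}y_ju_{l+j}\Bigr)^*\Bigr\rVert_1
 \leq4K^2\norm x_F\norm y_{F'}.
\]
The second follows from \eqref{eq:gram}. The same argument applies to
$u_1^*t_2$. Since $F\neq\ell_2$, the ratio
$\norm x_F\norm y_{F'}/(\norm x_2\norm y_2)$ has infimum zero over
nonzero $x,y\in c_{00}$. Hence
\begin{equation}\label{eq:cross}
 \E\norm{t_1u_2^*}_1+\E\norm{u_1^*t_2}_1\longrightarrow0
 \qquad(n\to\infty),
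\end{equation}
uniformly over $K$-pairs.

Fix $\gamma>0$. For $\phi=tu^*$, inequality \eqref{eq:nu} gives
$\nu(\phi_1\phi_2)\leq K\norm{u_1^*t_2}_1^{1/2}$. By \eqref{eq:cross},
Lemma~\ref{lem:projection} applies for large $n$, with $\alpha=1$ and
$B=K^2$. Let $p$ be the resulting projection. Now take $\phi=u^*pt$, for
which $\nu(\phi_1\phi_2)\leq K\norm{t_1u_2^*}_1^{1/2}$, and apply the
lemma again. We obtain random projections $p,q$ with
\begin{equation}\label{eq:pq}
 \E p\leq\gamma I,\qquad\E q\leq\gamma I,\qquad
 \abs{\E\Tr(qu^*pt)}\geq c_1.
\end{equation}
The constant $c_1>0$ depends on $K$ and not on $\gamma$. We choose
$\gamma$ so that $8dK^2\sqrt\gamma\leq c_1$.

Next we make $d$ copies disjoint. Order $\{1,\dots,d\}$ uniformly at
random, independently of the $\zeta_i$. If $j_1,\dots,j_r$ are the
predecessors of $i$, listed in this order, put
\[
 P_i=p_i(I-p_{j_r})\cdots(I-p_{j_1}),\qquad
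 Q_i=q_i(I-q_{j_r})\cdots(I-q_{j_1}).
\]
By Pythagoras' theorem, $\sum_iP_i^*P_i\leq I$ and
$\sum_iQ_i^*Q_i\leq I$. Hence $s(\bigoplus_iP_izQ_i^*)\sub s(z)$ for
every matrix $z$. Put
\[
 t_i'=P_it_iQ_i^*,\qquad u_i'=P_iu_iQ_i^*,\qquad
 b=\E s(t_i'),\qquad\beta=\E s(u_i').
\]
The last two vectors do not depend on $i$. With a new family of
independent signs,
\[
 \bigoplus_ia_it_i'=\E_\varepsilon\bigoplus_i\varepsilon_iP_i
 \Bigl(\sum_j\varepsilon_ja_jt_j\Bigr)Q_i^*.
\]
Thus $\bigoplus_i\abs{a_i}s(t_i')\sub
\E_\varepsilon s(\sum_j\varepsilon_ja_jt_j)$. Taking expectations proves
the first relation in \eqref{eq:majorize}. The second is proved in the
same way.

It remains to bound $\langle b,\beta\rangle$ from below. Put
$D=P_1^*P_1-p_1$ and $D'=Q_1^*Q_1-q_1$. Let $\E'$ be the expectation over
$\zeta_2,\dots,\zeta_d$. Telescoping the products gives, for a unit
vector $e$,
\[
 \E'\norm{De}\leq\sum_{j\neq1}\E'(\norm{p_je}+\norm{p_jp_1e})
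 \leq2d\sqrt\gamma.
\]
Since $D$ is selfadjoint, fixed partial isometries $v,w$ satisfy
$\E'\norm{w^*Dv}_1\leq2d\sqrt\gamma\min(\rank v,\rank w)$. Write
$t_1=\int_0^\infty v_\lambda\,d\lambda$ and
$u_1=\int_0^\infty w_\mu\,d\mu$, where $v_\lambda$ and $w_\mu$ are the
partial isometries corresponding to the singular values above $\lambda$
and $\mu$. Integration gives
\[
 \E'\norm{u_1^*Dt_1}_1\leq2d\sqrt\gamma\,\langle s(t_1),s(u_1)\rangle
 \leq2dK^2\sqrt\gamma.
\]
The same bound holds for $t_1D'u_1^*$. Now
\[
 \langle t_1',u_1'\rangle-\Tr(q_1u_1^*p_1t_1)
 =\Tr(Q_1^*Q_1u_1^*Dt_1)+\Tr(p_1t_1D'u_1^*).
\]
Together with \eqref{eq:pq}, this yields
\begin{equation}\label{eq:joint}
 \sum_j\E\bigl(s_j(t_1')s_j(u_1')\bigr)\geq c_1/2.
\end{equation}

To separate the two expectations, put
$\sigma_j(z)=\max_{l\leq j}(l/j)^2s_l(z)$ for $z\in M_N$ and $j\leq N$.
We use two facts from \cite[Section 5.1]{GH}. First, in every symmetric
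norm the sequence $(\sigma_j(z))_j$ is at most four times as large as
$s(z)$. Second, if $z$ is a Rademacher sum of matrices, then
$\norm{\sigma_j(z)}_{L_4}\leq K_4\E\sigma_j(z)$ with an absolute constant
$K_4$; this is the Kahane--Khintchine inequality for the quasi-norm
$\sigma_j$. Apply the second fact in $\eta$ and then in $\xi$, using
Minkowski's inequality in between. We get
$\norm{s_j(t)}_{L_4}\leq K_4^2\E\sigma_j(t)$, and likewise for $u$.
By the first fact,
\[
 \sum_j\norm{s_j(t)}_{L_4}\norm{s_j(u)}_{L_4}\leq16K_4^4K^2.
\]
We have $s_j(t_1')\leq s_j(t_1)$, $s_j(u_1')\leq s_j(u_1)$ and
$\norm{\cdot}_{L_2}\leq\norm{\cdot}_{L_1}^{1/3}\norm{\cdot}_{L_4}^{2/3}$.
Therefore \eqref{eq:joint} and H\"older's inequality give
\[
 c_1/2\leq\langle b,\beta\rangle^{1/3}(16K_4^4K^2)^{2/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} and Corollary~\ref{cor:rigid}]
By duality, \eqref{eq:tensor} implies
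\begin{equation}\label{eq:two-sided}
 K^{-1}\norm a_F\leq\norm{a\otimes b}_E\leq K\norm a_F\qquad(a\in\C^d).
\end{equation}
The norms of $\ell_p$ and $c_0$ are multiplicative on tensors. Hence
\begin{equation}\label{eq:lp}
 F\lhd E,\quad E\in\{\ell_p:1\leq p<\infty\}\cup\{c_0\}
 \quad\Longrightarrow\quad F=E.
\end{equation}
There is nothing to prove if $E=F=\ell_2$, so assume that $F\neq\ell_2$.
Lemma~\ref{lem:linearize}, Proposition~\ref{prop:local} and
\eqref{eq:gram} give $F\lhd E$, after rescaling $\beta$. By
\eqref{eq:lp}, $E\neq\ell_2$, and the same argument gives $E\lhd F$.

The assertion about $C_p$ and $\mathcal K(\ell_2)$ is \eqref{eq:lp}.
The Boyd indices of $E$ are determined by the growth in $m$ of the
supremum and the infimum of $\norm{a\otimes\one_m}_E/\norm a_E$ over
nonzero $a\in c_{00}$. If $E\sim F$, then \eqref{eq:two-sided} shows that
these quantities agree for $E$ and $F$ up to a factor $K^2$.
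\end{proof}

A linear isomorphism of the block diagonal parts gives all dimensions at
once.

\begin{proposition}\label{prop:block}
If $S_E\simeq S_F$ and $F\neq\ell_2$, then $E$ has an $F$-system for the
norms \eqref{eq:sum-norm}.
\end{proposition}

\begin{proof}
Let $T:S_F\to S_E$ be an isomorphism, and put
$K=2\max(\norm T,\norm{T^{-1}})$. Let $\iota_n$ and $\pi_n$ be the
inclusion of, and the projection onto, the summand $M_n$ of $S_F$. Let
$\Pi_N$ project $S_E$ onto its first $N$ summands, with $\Pi_0=0$.

Put $N_0=0$ and suppose that $N_{k-1}$ has been chosen. The trace of
$\pi_nT^{-1}\Pi_{N_{k-1}}T\iota_n$ is bounded independently of $n$,
because $\Pi_{N_{k-1}}$ has finite rank. We may therefore choose a large
$n_k$, and then a large $N_k$, so that
\[
 T_k=(\Pi_{N_k}-\Pi_{N_{k-1}})T\iota_{n_k},\qquad
 U_k=2\pi_{n_k}T^{-1}(\Pi_{N_k}-\Pi_{N_{k-1}})
\]
satisfy $\abs{\tr(U_kT_k)}\geq n_k^2$. We take the $n_k$ increasing, with
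$n_k\geq n_0(F,K,k)$ and $n_k\geq4^kk^2$. Extend $U_k$ to a full matrix
algebra by first taking the block diagonal part. Then $(T_k,U_k)$ is a
$K$-pair. Averaging over signs shows that $\bigoplus_kT_k$ and
$\bigoplus_kU_k$ have norm at most $K$.

Apply Proposition~\ref{prop:local} with $d=k$ to obtain $b_k,\beta_k$.
Let $\kappa_k$ be the corresponding variables in \eqref{eq:gram}. Since
$\E\sup_k\kappa_k\leq1+\sum_k2^{-k}=2$, we have
\[
 \Bigl\lVert\bigoplus_ka_k\otimes b_k\Bigr\rVert_E
 \leq\E\Bigl\lVert\bigoplus_kT_k\hat a_k\Bigr\rVert_E
 \leq2K\Bigl\lVert\bigoplus_ka_k\Bigr\rVert_F.
\]
The estimate for the $\beta_k$ follows in the same way from the bound for
$\bigoplus_kU_k^*$. Finally, divide $\beta_k$ by
$\langle b_k,\beta_k\rangle\geq c(K)$.
\end{proof}

\section{Construction of the homeomorphisms}\label{sec:construction}

\begin{theorem}\label{thm:absorb}
If $F\neq c_0$ and $E$ has an $F$-system, then $C_F\oplus C_E$ and $C_E$
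are nearly Lipschitz equivalent.
\end{theorem}

The homeomorphism will be an infinite composition of bi-Lipschitz maps
$G_k$ of $X=C_F\oplus_1C_E$. Up to a sign, $G_k$ exchanges the large
singular values of the first coordinate with those of $R_kY$, where $Y$
is the second coordinate. In the limit the first coordinate is emptied.

Let $K$ be the constant in \eqref{eq:system}, and fix $\omega$ as in
\eqref{eq:modulus}. The constants $C,C_1,\Lambda,M\geq1$ below depend
only on $K$. In particular, they do not depend on the parameters chosen
next. Put
\[
 \Theta=8MC_1^2\Lambda^4,\qquad r_k=\Theta^k,\qquad\rho_k=10Kr_{k+2}.
\]
Choose $0<\epsilon_k\leq1$ with
\begin{equation}\label{eq:eps}
 \epsilon_{k+1}\leq\epsilon_k/(2\Lambda),\qquad
 \omega(\epsilon_k)\geq\Lambda^{k+1}.
\end{equation}
Starting from $d_0=t_0'=1$, choose successively $t_k>0$, an integer
$L_k$, and a multiple $d_k\geq2d_{k-1}$ of $4$ such that
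\begin{equation}\label{eq:parameters}
 t_k\leq\min\Bigl(\frac{t_{k-1}'}2,\frac{\epsilon_k}{d_{k-1}}\Bigr),\qquad
 L_k\geq\frac{\rho_k}{\epsilon_k},\qquad
 t_k'\varphi_F(d_k/4)>\rho_k,\quad\text{where }t_k'=2^{-L_k}t_k.
\end{equation}
The last choice is possible because $F\neq c_0$. Let $H_k$ be the
function of Lemma~\ref{lem:cutoff} for $t_k$ and $L_k$. Let $J_k,R_k$ be
the maps of Section~\ref{sec:prelim} for the sequence $(d_k)$.

The formula $\abs a_k=\norm{s^{[k]}(a)}_F$ defines a symmetric norm on
all compact operators, to which Lemma~\ref{lem:cutoff} applies. These
norms increase with $k$, and
\begin{equation}\label{eq:rank-norm}
 \norm a_F\leq l\abs a_k\qquad\text{if }\rank a\leq ld_k,\ l\in\N.
\end{equation}
By \eqref{eq:parameters}, if $\abs a_k\leq\rho_k$, then at most $d_k/4$
singular values of $a$ exceed $t_k'$. In particular,
$\rank H_k(a)\leq d_k/4$.

\begin{lemma}\label{lem:gate}
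There are bijections $G_k:X\to X$ which fix $0$, such that $G_k$ and
$G_k^{-1}$ are $\Lambda$-Lipschitz and $G_kw=w$ for $\norm w\geq Mr_k$.
If $\norm{(c,Y)}\leq r_k$ and $y=R_kY$, then
$G_k(c,Y)=(c',Y+J_k(z-y))$, where
\begin{equation}\label{eq:gate}
 z=y+H_k(c-y),\qquad c'=c+z-y-2H_k(z).
\end{equation}
\end{lemma}

\begin{proof}
Let $\widetilde H$ be the radial retraction onto
$\{\abs a_k\leq\rho_k\}$ followed by $H_k$. Its values have rank at most
$d_k/4$, and
$\norm{\widetilde H(a)-\widetilde H(a')}_F\leq2C_0\abs{a-a'}_k$.
For $\tau\in[0,1]$, put
\[
 \Gamma^\tau(c,Y)=(c+u-2u',\,Y+J_ku),\qquad
 u=\tau\widetilde H(c-R_kY),\quad u'=\tau\widetilde H(R_kY+u).
\]
Since $R_kJ_k=I$, this map is a bijection, with inverse
\[
 (c',Z)\mapsto(c'-u+2u',\,Z-J_ku),\qquad
 u'=\tau\widetilde H(R_kZ),\quad u=\tau\widetilde H(c'-R_kZ+2u').
\]
By \eqref{eq:write} and \eqref{eq:read}, there is $\Lambda_0\geq1$,
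depending only on $K$, such that both maps are $\Lambda_0$-Lipschitz and
$\norm{\Gamma^\tau w-\Gamma^\sigma w}\leq\Lambda_0\abs{\tau-\sigma}\norm w$.

Put $M=\exp(2\Lambda_0^2)$ and $\Lambda=2\Lambda_0$. Let $\tau(w)$ equal
$1$ for $\norm w\leq r_k$ and $0$ for $\norm w\geq Mr_k$, and let it be
affine in $\log\norm w$ in between. Define $G_kw=\Gamma^{\tau(w)}w$.
If $\norm{w'}\leq\norm w$, then
\[
 \norm{\Gamma^{\tau(w)}w'-\Gamma^{\tau(w')}w'}
 \leq\frac{\Lambda_0}{\log M}\norm{w-w'}=\frac{\norm{w-w'}}{2\Lambda_0}.
\]
This proves both Lipschitz bounds. Given $w''\in X$, the continuous map
$\sigma\mapsto\tau((\Gamma^\sigma)^{-1}w'')$ of $[0,1]$ has a fixed
point, so $G_k$ is onto. If $\norm{(c,Y)}\leq r_k$, then $\abs{c-y}_k$
and $\abs z_k$ are at most $2Kr_k$. The retraction is then inactive,
which gives \eqref{eq:gate}.
\end{proof}

Put $A_{m,n}=G_n\circ\dots\circ G_m$. The trivial Lipschitz bound for
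this map is $\Lambda^{n-m+1}$. The next lemma replaces it by a constant,
at the cost of an additive error.

\begin{lemma}\label{lem:chain}
Let $n\geq m$ and $\norm w,\norm{w'}\leq r_m$. Put $\Delta=\norm{w-w'}$
and $\Delta'=\norm{A_{m,n}w-A_{m,n}w'}$. Then
\[
 \Delta'\leq C_1(\Delta+\epsilon_m),\qquad
 \Delta\leq C_1(\Delta'+\epsilon_m).
\]
\end{lemma}

\begin{proof}
Write $w=(x,Y)$ and $A_{m,n}w=(c_{n+1},Z)$. Put $c_m=x$, and let $c_k$
be the first coordinate of $A_{m,k-1}w$. The latter point has norm at
most $\Lambda^{k-m}r_m\leq r_k$. Put $y_k=R_kY$ and $z_k=R_kZ$ for
$m\leq k\leq n$. Since $R_lJ_k=\delta_{kl}I$, formula \eqref{eq:gate}
gives
\begin{equation}\label{eq:orbit}
 \begin{gathered}
 z_k-y_k=H_k(c_k-y_k)=H_k\bigl(c_{k+1}-z_k+2H_k(z_k)\bigr),\\
 c_{k+1}=c_k+z_k-y_k-2H_k(z_k).
 \end{gathered}
\end{equation}
Form the same quantities for $w'$. \emph{From now on the letters
$x,Y,Z,c_k,y_k,z_k$ denote the differences of the quantities belonging to
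$w$ and $w'$.} Thus $\Delta=\norm x_F+\norm Y_E$ and
$\Delta'=\norm{c_{n+1}}_F+\norm Z_E$. By \eqref{eq:orbit},
\begin{equation}\label{eq:exact}
 \rank(z_k-y_k)\leq d_k,\qquad\rank(c_k-x)\leq2d_{k-1},\qquad
 \norm{z_k-c_k}_\infty\leq2t_k.
\end{equation}
Since $Z-Y=\sum_kJ_k(z_k-y_k)$, estimate \eqref{eq:write} gives
\begin{equation}\label{eq:ZY}
 \norm{Z-Y}_E\leq K\tn{(z_k-y_k)_{m\leq k\leq n}}.
\end{equation}

Write $a\approx_ka'$ if $\abs{a-a'}_k\leq C\epsilon_k$. Every argument
$a$ of $H_k$ in the formulas below satisfies $\abs a_k\leq\rho_k$.
By Lemma~\ref{lem:cutoff} and the choice of $L_k$, the map $H_k$
preserves $\approx_k$, and it is additive up to $\approx_k$ on arguments
of size at most $C\rho_k$. The same is then true of
$H_k^2=H_k\circ H_k$. Subtracting the two copies of \eqref{eq:orbit}, we
obtain
\begin{align}
 z_k-y_k&\approx_kH_k(c_k)-H_k(y_k),\label{eq:d1}\\
 z_k-y_k&\approx_kH_k(c_{k+1})-H_k(z_k)+2H_k^2(z_k),\label{eq:d2}\\
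 c_{k+1}-c_k&\approx_kz_k-y_k-2H_k(z_k).\label{eq:d3}
\end{align}
In these relations, and in
\eqref{eq:carry}--\eqref{eq:back} below, the difference of the two sides
has rank at most $Cd_k$. By \eqref{eq:rank-norm}, the error bounds
therefore also hold in the norm of $C_F$.

Define scalar functions and intervals by
\[
 f_k(s)=s+H_k(s)-2H_k^2(s),\qquad g_k=3H_k-2H_k^2,\qquad
 I_k=(t_k',t_{k-1}).
\]
We have $0\leq f_k(s)\leq2s$, and $f_k=0$ on $[t_k,\infty)$. Also
$0\leq g_k(s)\leq3s$, $g_k=0$ on $[0,t_k']$, and $g_k(s)=s$ for
$s\geq t_k$. The intervals satisfy $\sup I_{k+2}\leq\frac12\inf I_k$.
For a compact operator $a$ and $k\geq2$, let $a^{(k)}$ be the decreasing
list of its singular values that lie in $I_k$.

We first bound $\Delta'$. Use \eqref{eq:d1} to eliminate $z_k$ from
\eqref{eq:d3}. This gives $c_{k+1}\approx_kf_k(c_k)-g_k(y_k)$. Moreover,
$f_k(c_k)\approx_kf_k(x)+f_k(c_k-x)$, and by \eqref{eq:exact} the last
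term has norm at most $4d_{k-1}t_k\leq4\epsilon_k$. Hence
\begin{equation}\label{eq:carry}
 c_{k+1}\approx_kf_k(x)-g_k(y_k).
\end{equation}
The right side does not involve the earlier steps, so errors do not
accumulate. In particular,
$\norm{c_{n+1}}_F\leq C(\Delta+\epsilon_m)$.

Substituting \eqref{eq:carry} into \eqref{eq:d1} gives, for $k>m$,
\begin{equation}\label{eq:forward}
 z_k-y_k=H_k(f_{k-1}(x))-H_k(g_{k-1}(y_{k-1}))-H_k(y_k)+O(\epsilon_{k-1}).
\end{equation}
The singular value sequences of the three main terms are bounded by
$2x^{(k)}$, $3s^{[k-1]}(y_{k-1})$ and $s^{[k]}(y_k)$, respectively.
We claim that
\begin{equation}\label{eq:windows}
 \tn{(x^{(k)})_{m<k\leq n}}\leq2\norm x_F+2\epsilon_m.
\end{equation}
For the norm \eqref{eq:sum-norm}, this holds because no point lies in
three of the intervals $I_k$. For the norm \eqref{eq:p-norm}, note that
$x^{(k)}$ has length at most $d_k$ and that
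$x^{(k)}_j\leq\min(t_{k-1},s_j(x))$. Thus
\[
 \norm{x^{(k)}}_F\leq d_{k-2}t_{k-1}
 +\Bigl(\sum_{d_{k-2}<j\leq d_k}s_j(x)^pv_j\Bigr)^{1/p},
\]
and $d_{k-2}t_{k-1}\leq\epsilon_{k-1}$ gives the claim. The term $k=m$ is
bounded directly by \eqref{eq:d1}. Combining \eqref{eq:forward},
\eqref{eq:windows}, \eqref{eq:read} and \eqref{eq:ZY}, we get
$\norm{Z-Y}_E\leq C(\Delta+\epsilon_m)$. This proves the first
inequality.

To bound $\Delta$, put $z_{n+1}=c_{n+1}$. By \eqref{eq:exact},
$\abs{c_{k+1}-z_{k+1}}_k\leq2d_kt_{k+1}\leq2\epsilon_{k+1}$. We may
therefore replace $c_{k+1}$ by $z_{k+1}$ in \eqref{eq:d2}. Together with
\eqref{eq:read} and \eqref{eq:ZY}, this gives
$\norm{Z-Y}_E\leq C(\Delta'+\epsilon_m)$. Together with \eqref{eq:d3},
it gives
\begin{equation}\label{eq:back}
 c_k-c_{k+1}\approx_kg_k(z_k)-H_k(z_{k+1}).
\end{equation}
Summing over $k$, we obtain in $C_F$
\[
 x=c_{n+1}-H_n(c_{n+1})+g_m(z_m)
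   +\sum_{k=m+1}^n(g_k-H_{k-1})(z_k)+O(\epsilon_m).
\]
The terms before the sum have norm at most $C\Delta'$. The function
$g_k-H_{k-1}$ vanishes outside $I_k$ and has modulus at most $3s$. Hence
the singular value sequence of the $k$th summand is bounded by
$3\lambda_k$, where $\lambda_k=z_k^{(k)}\leq s^{[k]}(z_k)$. At a fixed
coordinate, the nonzero entries of the $\lambda_k$ with $k$ of a given
parity decrease at least geometrically, with ratio $1/2$. So
$\sum_k\lambda_k\leq4\max_k\lambda_k$ coordinatewise, and the sum above
has norm at most
\[
 3\Bigl\lVert\sum_k\lambda_k\Bigr\rVert_F
 \leq12\Bigl\lVert\bigoplus_k\lambda_k\Bigr\rVert_F\leq12K\norm Z_E.
\]
Thus $\norm x_F\leq C(\Delta'+\epsilon_m)$, which proves the second
inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:absorb}]
Put $A_n=A_{1,n}$. For arbitrary $w,w'\in X$, let $\Delta=\norm{w-w'}$
and $\Delta'=\norm{A_nw-A_nw'}$. We claim that, for all $m,n\geq1$,
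\begin{equation}\label{eq:global}
 \Delta'\leq C\Lambda^m(\Delta+\epsilon_m),\qquad
 \Delta\leq C\Lambda^m(\Delta'+\epsilon_m).
\end{equation}
Assume $\norm{w'}\leq\norm w$, and let $j\geq2$ be least with
$\norm w\leq r_j$. The maps $G_1,\dots,G_{j-2}$ fix $w$.

Suppose first that they also fix $w'$. The next $m+1$ maps distort
distances by a factor of at most $\Lambda^{m+1}$. They leave both points
in the ball of radius $\Lambda^{m+1}r_j\leq r_{j+m}$.
Lemma~\ref{lem:chain} applies to the remaining maps, if there are any,
and gives \eqref{eq:global} with $C=C_1\Lambda$. This case includes
$w'=0$. Taking $m=1$ and $C_2=C_1\Lambda^2$, we conclude that every $w$
satisfies
\[
 \norm{A_nw}\leq C_2(\norm w+1),\qquad\norm w\leq C_2(\norm{A_nw}+1).
\]
In the remaining case $j>2$ and $\norm{w'}<Mr_{j-2}$, so that
$\norm{w'}+1\leq2M\norm w/\Theta=\norm w/(4C_2^2)$. Then
\[
 \norm{A_nw}-\norm{A_nw'}\geq\frac{\norm w}{C_2}-2C_2(\norm{w'}+1)
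 \geq\frac{\norm w}{2C_2}.
\]
Both $\Delta$ and $\Delta'$ are now comparable with $\norm w$, and the
claim follows.

Since $\Lambda^m\epsilon_m\to0$, the families $(A_n)$ and $(A_n^{-1})$
are uniformly equicontinuous. Given $t>0$, let $m$ be least with
$\epsilon_m\leq t$. By \eqref{eq:eps}, either $m=1$ or
$\Lambda^m\leq\omega(t)$. Hence all $A_n$ and $A_n^{-1}$ satisfy
\eqref{eq:modulus} with one constant.

It remains to pass to the limit. Let $x$ have finite rank, and let $Y$ be
supported on finitely many of the summands $\ell_2\otimes\C^{m_k}$. Such
pairs are dense in $X$. Write $A_{k-1}(x,Y)=(c_k,Y_k)$. For all large
$k$, this point has norm at most $r_k$ and $R_kY_k=0$. By
\eqref{eq:gate},
\[
 c_{k+1}=f_k(c_k),\qquad Y_{k+1}=Y_k+J_kH_k(c_k).
\]
The ranks of the $c_k$ are therefore bounded, and
$\norm{c_{k+1}}_\infty\leq2t_k$. It follows that
$\sum_k\norm{c_k}_F<\infty$, so $A_n(x,Y)$ converges to a point of
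$\{0\}\oplus C_E$. Also $G_k(0,Y)=(0,Y)$ for all large $k$, so the
sequence $A_n^{-1}(0,Y)$ is eventually constant.

By equicontinuity, $A=\lim_nA_n$ exists on $X$ and takes values in
$\{0\}\oplus C_E$, while $B=\lim_nA_n^{-1}$ exists on $\{0\}\oplus C_E$.
Equicontinuity also allows us to pass to the limit in $A_n^{-1}A_n=I$ and
$A_nA_n^{-1}=I$. Thus $A$ and $B$ are mutually inverse, and both satisfy
\eqref{eq:modulus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume that $E\neq F$ and, by symmetry, that $F\neq\ell_2$.
Proposition~\ref{prop:block} gives an $F$-system in $E$, so $F\lhd E$.
By \eqref{eq:lp}, $E$ is neither $\ell_2$ nor $c_0$. Hence there is also
an $E$-system in $F$, and $F\neq c_0$. By Theorem~\ref{thm:absorb}, both
$C_E$ and $C_F$ are nearly Lipschitz equivalent to $C_E\oplus C_F$.
\end{proof}

\section{Classification of the classical ideals}\label{sec:classical}

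In Theorem~\ref{thm:C}, the implications
(iii)$\Rightarrow$(ii)$\Rightarrow$(i) hold for all Banach spaces, and
(i)$\Rightarrow$(iv) is Theorem~\ref{thm:B}. We prove the remaining
assertions separately for the two families.

\subsection{Orlicz ideals}
Let $E=h_\Phi$ and $F=h_\Psi$, with their Luxemburg norms. On $c_{00}$,
the norms of $E'$ and $F'$ are $2$-equivalent to the Luxemburg norms of
the complementary Young functions. These functions may vanish near zero
or take the value $\infty$; the arguments below allow this.

\begin{lemma}\label{lem:orlicz}
Suppose that, for some $K$ and every $d$, there are nonnegative
$b,\beta\in c_{00}$ which satisfy \eqref{eq:tensor} for the vectors
$a=\one_m$, $m\leq d$. Then $E$ has an $F$-system for the norms
\eqref{eq:sum-norm}. The hypothesis holds if $F\lhd E$ or if $F\simeq E$.
\end{lemma}

\begin{proof}
Let $\Psi(t)\leq1$, and let $m\leq d$ be the largest integer with
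$m\Psi(t)\leq1$. Then $\norm{t\one_m\otimes b}_E\leq K$, and therefore
\[
 \sum_j\Phi(tb(j)/K)\leq\frac1m\leq2\Psi(t)+\frac1d.
\]
Let $b_k,\beta_k$ correspond to $d=k2^k$. If $a_k\in\C^k$ and
$\norm{\bigoplus_ka_k}_F\leq1$, we get
\[
 \sum_{k,i,j}\Phi\bigl(\abs{a_k(i)}b_k(j)/K\bigr)\leq2+\sum_k2^{-k}=3.
\]
Hence $\norm{\bigoplus_ka_k\otimes b_k}_E\leq3K$. The complementary
functions give the estimate for the $\beta_k$.

The hypothesis is immediate if $F\lhd E$. Let $T:F\to E$ be an
isomorphism. Choose $(i_n)$ so that $Te_{i_n}$ converges coordinatewise,
and put
\[
 u_n=T(e_{i_{2n}}-e_{i_{2n+1}}),\qquad v_n=(T^{-1})^*e_{i_{2n}}.
\]
Then $\langle u_n,v_n\rangle=1$ and $u_n\to0$ coordinatewise. After
passing to a subsequence, there are disjoint finite sets $B_n$ such that
$b_n=\abs{u_n}\one_{B_n}$ and $\beta_n=\abs{v_n}\one_{B_n}$ satisfy
$\langle b_n,\beta_n\rangle\geq1/2$. Averaging over signs gives a
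constant $K$ such that, for every set $I$ of $m$ indices,
\[
 \Bigl\lVert\sum_{n\in I}b_n\Bigr\rVert_E\leq K\varphi_F(m),\qquad
 \Bigl\lVert\sum_{n\in I}\beta_n\Bigr\rVert_{E'}\leq K\varphi_{F'}(m).
\]
Each such $I$ thus contains an $n$ with
$\sum_j\Phi(b_n(j)/(K\varphi_F(m)))\leq1/m$. In other words,
$\norm{\one_m\otimes b_n}_E\leq K\varphi_F(m)$ for all but $m-1$ indices
$n$. The same argument applies to the $\beta_n$. For given $d$, every
sufficiently large $n$ provides the required pair, after rescaling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C} for Orlicz spaces]
Suppose that $E\sim F$ or $E\simeq F$. By Lemma~\ref{lem:orlicz}, there
are systems in both directions. Lemma~\ref{lem:linear} and the
decomposition principle give $S_E\simeq S_F$. Taking scalar $a_k$ in
\eqref{eq:system} shows that $E$ and $F$ embed complementably into each
other, so also $E\simeq F$. Finally, $S_E\simeq S_F$ implies (iii) by
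Theorem~\ref{thm:A}.
\end{proof}

\subsection{Lorentz and Marcinkiewicz ideals}

\begin{lemma}\label{lem:lorentz}
Let $E=d(w,p)$ and $F=d(v,p)$. If $F\lhd E$ and $F\neq E$, then $E$ has
an $F$-system for the norms \eqref{eq:p-norm}.
\end{lemma}

\begin{proof}
We first show that $\norm\beta_\infty$ in \eqref{eq:tensor} can be made
arbitrarily small. Rearrange $b$ and $\beta$ in decreasing order; then
$\langle b,\beta\rangle\geq1$. We have $b(1),\beta(1)\leq K$ and
\[
 b(1)\norm a_E\leq K\norm a_F,\qquad
 \beta(1)\norm a_{E'}\leq K\norm a_{F'}\qquad(a\in\C^d).
\]
Since $E\neq F$, it follows that $b(1)\beta(1)\to0$ as $d\to\infty$. For
fixed $l$ and large $d$, we may therefore delete the first $l$
coordinates and keep $\langle b,\beta\rangle\geq1/2$. The remaining
entries of $\beta$ are at most $K/\varphi_{E'}(l)=K\varphi_E(l)/l$, which
tends to zero as $l\to\infty$. Rescale $\beta$ and double $K$.

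Put $D_0=0$. Given $D_{k-1}$, choose $l_k$ with
$D_{k-1}\leq2^{-k}\varphi_E(l_k)$. Then choose $b_k,\beta_k$ satisfying
\eqref{eq:tensor} for $d=k$, with $l_k\norm{\beta_k}_\infty\leq2^{-k}$.
Finally, choose $D_k>D_{k-1}$ at least $k$ times the size of the support
of $\beta_k$.

The first inequality in \eqref{eq:system} holds because $E$ has an upper
$p$-estimate for disjoint vectors, with constant one. For the second, let
$y\geq0$ be decreasing with $\norm y_E\leq1$, and let $a\in\C^k$ with
$\norm a_{F'}\leq1$. Since $y_j\leq1/\varphi_E(j)$,
\begin{align*}
 \langle y,(a\otimes\beta_k)^*\rangle
 &\leq l_k\norm{\beta_k}_\infty+K\norm{(y_{l_k+j})_{j\leq D_k}}_E\\
 &\leq(1+K)2^{-k}+K\Bigl(\sum_{D_{k-1}<j\leq D_k}y_j^pw_j\Bigr)^{1/p}.
\end{align*}
As a sequence in $k$, the right side has $\ell_p$-norm at most $1+2K$.
The rearrangement inequality and H\"older's inequality now give the
second estimate in \eqref{eq:system}, with constant $1+2K$.
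\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C} for Lorentz spaces]
Let $E=d(w,p)$ and $F=d(v,q)$ satisfy $E\sim F$ and $E\neq F$. By
\eqref{eq:two-sided}, $F$ inherits the upper $p$-estimate of $E$. Since
$F$ has a block basis equivalent to the basis of $\ell_q$
\cite[Proposition 4.e.3]{LT}, we get $q\geq p$. By symmetry, $p=q$.
Lemma~\ref{lem:lorentz} gives systems in both directions, and
Theorem~\ref{thm:absorb} gives (iii).

Suppose in addition that $p=1$. By Lemma~\ref{lem:linear}, the
$\ell_1$-sum of the spaces $(M_k,\norm{\cdot}_F)$ embeds complementably
into $C_E$. Hence the $\ell_\infty$-sum $Z$ of the spaces
$(M_k,\norm{\cdot}_{F'})$ embeds complementably into $\mathcal M_w$. The
map which sends an operator to its sequence of upper left corners embeds
$\mathcal M_v$ into $Z$. The weak$^*$ limit along a free ultrafilter is a
contractive left inverse. Thus $\mathcal M_v$ embeds complementably into
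$\mathcal M_w$, and conversely. The decomposition principle gives
$\mathcal M_w\simeq\mathcal M_v$.

Conversely, if $\mathcal M_w\simeq\mathcal M_v$, then
Lemma~\ref{lem:linearize} applies. The proof of Theorem~\ref{thm:B} then
gives $E\sim F$.
\end{proof}

\subsection{Examples}\label{sec:examples}
Fix $0<\alpha_0<\alpha_1<1$. For $\sigma\in\{0,1\}^\N$, let $\psi_\sigma$
be the continuous function on $[1,\infty)$ with $\psi_\sigma(1)=1$ which
is a constant multiple of $s^{\alpha_{\sigma(j)}}$ on each interval
$[2^{j-1},2^j]$. If $\sigma(n+j)=\sigma'(j)$ for $1\leq j\leq r$, and
$l=2^n$, then
\begin{equation}\label{eq:shift}
 \psi_\sigma(ls)=\psi_\sigma(l)\psi_{\sigma'}(s)\qquad(1\leq s\leq2^r).
\end{equation}
For each $\theta\in(0,1)$, choose a sequence $\sigma$ in which every
finite word occurs and the ones have density $\theta$. Almost every
sequence of independent digits with mean $\theta$ will do. Let $\Sigma$
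be the set of chosen sequences. For any $\sigma,\sigma'\in\Sigma$ and any
$r$, identity \eqref{eq:shift} holds for some $l$. On the other hand,
\begin{equation}\label{eq:exponent}
 \lim_{s\to\infty}\frac{\log\psi_\sigma(s)}{\log s}
 =(1-\theta)\alpha_0+\theta\alpha_1.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Define $\Phi_\sigma$ by $\Phi_\sigma(1/\psi_\sigma(s))=1/s$. This is a
piecewise power function with exponents
$1/\alpha_0,1/\alpha_1\in(1,\infty)$. It is equivalent to the convex
function $\int_0^t\Phi_\sigma(u)u^{-1}\,du$, and it defines a reflexive
Orlicz space $E_\sigma$ with $\varphi_{E_\sigma}\asymp\psi_\sigma$.
By \eqref{eq:shift}, the vectors
\[
 b=\one_l/\psi_\sigma(l),\qquad\beta=\psi_\sigma(l)\one_l/l
\]
satisfy the hypothesis of Lemma~\ref{lem:orlicz} for $E=E_\sigma$,
$F=E_{\sigma'}$ and $d=2^r$. Hence $E_\sigma\sim E_{\sigma'}$ for all
$\sigma,\sigma'\in\Sigma$.

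For the Lorentz examples, fix $p$ and let $E_\sigma=d(w,p)$ with
$w_j=\psi_\sigma(j)/j$. Then
$\sum_{(j-1)l<i\leq jl}w_i\asymp\psi_\sigma(jl)/j$, with constants
depending only on $\alpha_0$. By \eqref{eq:shift},
\[
 \norm{a\otimes\one_l}_{E_\sigma}
 \asymp\psi_\sigma(l)^{1/p}\norm a_{E_{\sigma'}}\qquad(a\in\C^{2^r}).
\]
The averaging projection onto the vectors $a\otimes\one_l$ is
contractive. Hence \eqref{eq:tensor} holds with
$b=\psi_\sigma(l)^{-1/p}\one_l$ and $\beta=\psi_\sigma(l)^{1/p}\one_l/l$.
Again $E_\sigma\sim E_{\sigma'}$.

In each family the spaces are distinct, by \eqref{eq:exponent}.
Theorem~\ref{thm:C} shows that their ideals are nearly Lipschitz
equivalent. For $p=1$ it also shows that the corresponding Marcinkiewicz
ideals, which are distinct, are linearly isomorphic. For $p>1$ the
Lorentz ideals are reflexive.

Finally, suppose that two reflexive ideals $C_E$ and $C_F$ are Lipschitz
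equivalent. Separable reflexive spaces which are Lipschitz equivalent
embed complementably into each other as real spaces \cite{HM}; see also
\cite[Chapter 7]{BL}. By the decomposition principle, $C_E$ and $C_F$ are
isomorphic as real spaces. Their complexifications are isomorphic to
$C_E\oplus C_E$ and $C_F\oplus C_F$, so $C_E\simeq C_F$. The theorem of
Guo and Huang \cite{GH} gives $E=F$. Thus no two of our reflexive
examples are Lipschitz equivalent.
\end{proof}

\begin{remark}
A Lorentz space has a unique symmetric basis up to equivalence
\cite{ACL}. The Lorentz spaces above are therefore pairwise
non-isomorphic. Hence the criterion $E\simeq F$ in Theorem~\ref{thm:C}
does not extend from Orlicz spaces to Lorentz spaces.
\end{remark}

\begin{remark}
For arbitrary separable $E$ and $F$, Theorems~\ref{thm:A}
and~\ref{thm:B} give a sufficient and a necessary condition for uniform
homeomorphism; we do not claim that either is a characterization in
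general. We also do not decide whether Lipschitz equivalent separable
ideals containing $c_0$ must coincide.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} I. Aharoni and J. Lindenstrauss,
\emph{An extension of a result of Ribe},
Israel J. Math. \textbf{52} (1985), 59--64.

\bibitem{ACL} Z. Altshuler, P. G. Casazza and B.-L. Lin,
\emph{On symmetric basic sequences in Lorentz sequence spaces},
Israel J. Math. \textbf{15} (1973), 140--155.

\bibitem{Arazy} J. Arazy,
\emph{Basic sequences, embeddings, and the uniqueness of the symmetric
structure in unitary matrix spaces},
J. Funct. Anal. \textbf{40} (1981), 302--340.

\bibitem{BL} Y. Benyamini and J. Lindenstrauss,
\emph{Geometric Nonlinear Functional Analysis, Vol.~1},
Amer. Math. Soc., Providence, 2000.

\bibitem{Bhatia} R. Bhatia,
\emph{Matrix Analysis}, Springer, New York, 1997.

\bibitem{CS} F. Cabello S\'anchez,
\emph{Nonlinear centralizers in homology II. The Schatten classes},
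arXiv:1910.08774.

\bibitem{CD} J. A. Ch\'avez-Dom\'inguez,
\emph{Uniform homeomorphisms between spheres of unitarily invariant
ideals}, arXiv:2305.07169.

\bibitem{GH} T. Guo and J. Huang,
\emph{On Pe\l czy\'nski's problem concerning the uniqueness of symmetric
structure}, arXiv:2610.09923.

\bibitem{Heinrich} S. Heinrich,
\emph{Ultraproducts in Banach space theory},
J. Reine Angew. Math. \textbf{313} (1980), 72--104.

\bibitem{HM} S. Heinrich and P. Mankiewicz,
\emph{Applications of ultrapowers to the uniform and Lipschitz
classification of Banach spaces},
Studia Math. \textbf{73} (1982), 225--251.

\bibitem{JLS} W. B. Johnson, J. Lindenstrauss and G. Schechtman,
\emph{Banach spaces determined by their uniform structures},
Geom. Funct. Anal. \textbf{6} (1996), 430--470.

\bibitem{KadP} M. I. Kadec and A. Pe\l czy\'nski,
\emph{Bases, lacunary sequences and complemented subspaces in the spaces
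$L_p$}, Studia Math. \textbf{21} (1962), 161--176.

\bibitem{Kalton} N. J. Kalton,
\emph{Examples of uniformly homeomorphic Banach spaces},
Israel J. Math. \textbf{194} (2013), 151--182.

\bibitem{KP} N. J. Kalton and N. T. Peck,
\emph{Twisted sums of sequence spaces and the three space problem},
Trans. Amer. Math. Soc. \textbf{255} (1979), 1--30.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri,
\emph{Classical Banach Spaces I}, Springer, Berlin, 1977.

\bibitem{Ribe} M. Ribe,
\emph{Existence of separable uniformly homeomorphic nonisomorphic Banach
spaces}, Israel J. Math. \textbf{48} (1984), 139--147.

\bibitem{TJ} N. Tomczak-Jaegermann,
\emph{The moduli of smoothness and convexity and the Rademacher averages
of the trace classes $S_p$ $(1\leq p<\infty)$},
Studia Math. \textbf{50} (1974), 163--182.

\end{thebibliography}
\end{document}
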